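\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Limit sets and polynomial ellipsoids]{An elementary proof of the limit set
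characterization of polynomial ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Zimmer says that a smoothly bounded convex domain is biholomorphic to a
polynomial ellipsoid exactly when the orbits of its automorphism group accumulate on more
than one closed complex face. We give a short, self-contained proof. It needs no
Wolff--Denjoy theorem, no Gromov hyperbolicity, and no appeal to the Bedford--Pinchuk
classification of convex domains of finite type. The main new step is a direct construction
of a complete vector field of weight one on a polynomial model of the domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Cb^d$ be a bounded domain and let $\Aut(\Omega)$ be its group of
holomorphic automorphisms. If the boundary is smooth, non-compactness of this group is a
severe restriction on $\Omega$. The prototype is the following result.

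\begin{theorem}[Wong \cite{Won77}, Rosay \cite{Ros79}]
Up to biholomorphism, the ball is the only bounded strongly pseudoconvex domain with
non-compact automorphism group.
\end{theorem}

Weakly pseudoconvex examples come from polynomials. Given positive integers
$m_1,\dots,m_{d-1}$, assign the weight $1/(2m_j)$ to $z_j$ and to $\bar z_j$, so that
$z^\alpha$ has weight $\wt(\alpha)=\sum_j\alpha_j/(2m_j)$.

\begin{definition}
A \emph{weighted homogeneous balanced polynomial} on $\Cb^{d-1}$ is a real valued polynomial
which, for some choice of the $m_j$, has the form
\[
p(z)=\sum_{\wt(\alpha)=\wt(\beta)=1/2}C_{\alpha,\beta}\,z^\alpha\bar z^\beta .
\]
The associated \emph{polynomial ellipsoid} is
$\Ec_p=\{(w,z)\in\Cb\times\Cb^{d-1}:\abs{w}^2+p(z)<1\}$.
\end{definition}

Among convex domains of finite type there are no other examples.

\begin{theorem}[Bedford--Pinchuk \cite{BP94}]\label{thm:BP}
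A smoothly bounded convex domain of finite type with non-compact automorphism group is
biholomorphic to a polynomial ellipsoid.
\end{theorem}

Zimmer replaced finite type by a hypothesis on orbits. The \emph{limit set} $\Lc(\Omega)$
consists of the boundary points at which some orbit of $\Aut(\Omega)$ accumulates. When
$\Omega$ is convex with smooth boundary, the \emph{closed complex face} $F_x$ of
$x\in\partial\Omega$ is the intersection of $\partial\Omega$ with the complex affine
hyperplane tangent to $\partial\Omega$ at $x$.

\begin{theorem}[Zimmer \cite{Zim17}]\label{thm:main}
For a bounded convex domain $\Omega\subset\Cb^d$ with $C^\infty$ boundary, these two
conditions are equivalent:
\begin{enumerate}
\item $\Lc(\Omega)$ meets at least two closed complex faces;
\item $\Omega$ is biholomorphic to a polynomial ellipsoid.
\end{enumerate}
\end{theorem}

The argument in \cite{Zim17}, which is the only one we know of, is a reduction to
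Theorem~\ref{thm:BP}. It establishes a Wolff--Denjoy theorem, studies elliptic, parabolic and
hyperbolic automorphisms in turn, and finds one boundary point of finite type. Two theorems
on Gromov hyperbolicity of the Kobayashi metric then spread finite type over the whole
boundary. The later structure theory in \cite{Zim18} builds on the same results.

We prove Theorem~\ref{thm:main} without any of these tools, Theorem~\ref{thm:BP} included.
Beyond elementary complex analysis, we quote only the basic properties of the Kobayashi
metric and H.~Cartan's theorem that $\Aut(\Omega)$ is a Lie group.

\begin{remark}
The proof identifies the ellipsoid. Its polynomial is the balanced part of the leading
weighted Taylor polynomial of $\partial\Omega$ at the point $\xi$ of
Proposition~\ref{prop:normal}.
\end{remark}

\section{Outline of the proof of Theorem~\ref{thm:main}}

\subsection{The four steps}
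That (2) implies (1) follows from the maximum principle. Assuming (1), we proceed as follows.
\begin{enumerate}
\item[(i)] We find a boundary point whose inner normal segment stays at bounded Kobayashi
distance from an orbit (Section~\ref{sec:normal}).
\item[(ii)] Rescaling along this segment identifies $\Omega$ with a domain
$D=\{\Real w>P(z)\}$, where $P$ is a weighted homogeneous polynomial
(Section~\ref{sec:model}).
\item[(iii)] We follow the real $w$-axis of $D$ to its other end, at infinity. There it again
approaches $\partial\Omega$, and small translations tangent to $\partial\Omega$ produce a
complete vector field of weight one on $D$ (Section~\ref{sec:field}).
\item[(iv)] Tangency of this field to $\partial D$ forces $P$ to be balanced, up to a
pluriharmonic term (Section~\ref{sec:balanced}).
\end{enumerate}

\subsection{Relation to earlier work}
Steps (i) and (ii) follow Zimmer's strategy, with shorter proofs. Lemma~\ref{lem:product},
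Proposition~\ref{prop:normal}, the bidisk argument in Lemma~\ref{lem:type}, and the argument
that (2) implies (1) are all due to him \cite[Sections 4, 7--9, 11]{Zim17}. The saving in
step (i) comes from Lemma~\ref{lem:contract}, which takes the place of the Wolff--Denjoy
theorem and the classification of automorphisms. It adapts a familiar argument for isometries
of hyperbolic spaces; compare Karlsson's contraction lemma \cite{Kar05}. In step (ii), the
choice of weights is due to Yu \cite{Yu92} and the rescaling method to Frankel \cite{Fra89}.

One-parameter groups were obtained from limits of translations by Frankel \cite{Fra89}; see
also \cite{Zim18}. Our way of showing that the field is entire comes from the theory of
Siegel domains \cite{KMO70}. What we add in step (iii) is the estimate \eqref{eq:size}, which
determines the weight. Because of it we need neither finite type at a second point, nor
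boundary regularity of any map, nor a classification of fields of other weights.

The conclusion of step (iv) is known; see Bedford and Pinchuk \cite[Section 3]{BP92} and, for
more general models, Kol\'a\v r, Meylan and Zaitsev \cite{KMZ14}. The tangency equations, the
descending induction and the comparison with the Euler field appear in
\cite[Lemmas 3.3, 3.5, 3.6]{BP92}. We replace the analysis of complex orbits and invariant
varieties made there by one application of the Leibniz rule, which is standard in the theory
of locally nilpotent derivations \cite[Chapter 1]{Fre06}.

All of the borrowed arguments are given in full below.

\section{Preliminaries}

\subsection{Notation}
Let $\Delta$ be the unit disk and $\Hc=\{w\in\Cb:\Real w>0\}$. Throughout, $\Omega$ is a
bounded convex domain with $C^\infty$ boundary and $o\in\Omega$ is an arbitrary base point.
For $x\in\partial\Omega$ let $\nu_x$ be the inner unit normal, and define a complex affine
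function by
\[
\ell_x(Z)=\langle Z-x,\nu_x\rangle .
\]
Then $\ell_x(\Omega)\subset\Hc$ and $F_x=\overline\Omega\cap\{\ell_x=0\}$. If $y\in F_x$, the
hyperplane $\{\Real\ell_x=0\}$ supports $\Omega$ at $y$, so $\nu_y=\nu_x$ and $\ell_y=\ell_x$.
In particular distinct faces are disjoint. For $p_n\in\Omega$ we write $p_n\to F_x$ if
$\ell_x(p_n)\to0$, or equivalently if all limit points of $(p_n)$ lie in $F_x$.

Let $\rho=\max_x(-\Real\ell_x)$ be the signed distance to $\partial\Omega$, and let
$\delta=-\rho$. The function $\rho$ is convex on $\Cb^d$ and smooth near $\partial\Omega$,
with gradient $-\nu_x$ at $x$. For $p\in\Omega$ let $\pi(p)$ be a nearest boundary point, so
that $p=\pi(p)+\delta(p)\nu_{\pi(p)}$ and $\ell_{\pi(p)}(p)=\delta(p)$. After dilating
$\Omega$, we assume that it contains the open unit ball centered at $x+\nu_x$ for every
$x\in\partial\Omega$.

\subsection{The Kobayashi metric}
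We write $k_D$ and $K_D$ for the Kobayashi metric and distance of a domain $D$, normalized by
$k_{\Hc}(w;v)=\abs{v}/\Real w$, and we abbreviate $K=K_\Omega$. Thus
$K_\Delta(0,s)=\log\frac{1+s}{1-s}$ for $0\le s<1$. We use the following standard facts
\cite{Kob98}. Holomorphic maps increase neither the metric nor the distance. The distance is
continuous and is the infimum of the $k_D$-lengths of paths. On a product it is the maximum of
the distances in the factors. If $D$ is biholomorphic to a bounded domain, then $k_D(p;v)$ is
comparable to $\norm{v}$, locally uniformly in $p$.

\begin{lemma}
For $p,q\in\Omega$, $x\in\partial\Omega$, $v\in\Cb^d$ and $0<s\le t\le1$,
\begin{gather}
K(p,q)\ge\log\frac{\abs{\ell_x(q)}}{\abs{\ell_x(p)}},\qquad
K(p,q)\ge\log\frac{\delta(q)}{\delta(p)},\label{eq:lower}\\
\abs{\langle v,\nu_{\pi(p)}\rangle}\le\delta(p)\,k_\Omega(p;v)\le2\norm{v},\label{eq:inf}\\
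\log(t/s)\le K(x+s\nu_x,x+t\nu_x)\le\log(t/s)+\log2,\label{eq:normal}\\
K(o,p)=-\log\delta(p)+O(1).\label{eq:base}
\end{gather}
\end{lemma}

\begin{proof}
The lower bounds follow by applying $\ell_x$ or $\ell_{\pi(p)}$, since
$k_\Hc(w;v)\ge\abs{v}/\abs{w}$ and $\abs{\ell_{\pi(p)}(q)}\ge\delta(q)$. For the upper bound
in \eqref{eq:inf} use the ball of radius $\delta(p)$ about $p$, and for that in
\eqref{eq:normal} use the disk $\{x+\zeta\nu_x:\abs{\zeta-1}<1\}$. The upper bound in
\eqref{eq:base} follows from \eqref{eq:normal} and the compactness of $\{\delta\ge1\}$.
\end{proof}

In particular closed $K$-balls are compact. Also, if $p_n\to F_x$ and $K(p_n,q_n)$ is bounded,
then $q_n\to F_x$.

\subsection{The maximum principle}
\begin{lemma}\label{lem:max}\
\begin{enumerate}
\item Let $\psi$ be a holomorphic map from a domain into the closure of a convex domain $D$.
If one value of $\psi$ lies in $D$, then all values do.
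\item There is no holomorphic map $\psi:\Hc\to\Omega$ such that $\psi(w)$ tends to a single
face $F_x$ as $w$ leaves the compact subsets of $\Hc$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if a value lies in $\partial D$, compose $\psi$ with a real affine function supporting
$D$ there and apply the maximum principle. In (2), the maximum principle would give
$\ell_x\circ\psi\equiv0$, whereas $\ell_x$ has no zeros in $\Omega$.
\end{proof}

\subsection{Vector fields}
A holomorphic vector field $Y$ on $D$ is \emph{complete} if all solutions of $\dot Z=Y(Z)$
exist in $D$ for all real times.

\begin{theorem}[H.~Cartan, see {\cite[Chapter 9]{Nar71}}]\label{thm:cartan}
If $D$ is biholomorphic to a bounded domain, then the complete holomorphic vector fields on
$D$ form a finite dimensional real Lie algebra.
\end{theorem}

\section{Finding a normal segment near an orbit}\label{sec:normal}

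The goal of this section is the following.

\begin{proposition}\label{prop:normal}
Suppose that $\Lc(\Omega)$ meets two faces. Then there are $\xi\in\partial\Omega$ and
$h_t\in\Aut(\Omega)$, $0<t\le1$, such that the points $h_t(\xi+t\nu_\xi)$ lie in a compact
subset of $\Omega$.
\end{proposition}

We need two lemmas about the Gromov product
$(p|q)_o=\frac12\big(K(o,p)+K(o,q)-K(p,q)\big)$.

\begin{lemma}\label{lem:product}
If $p_n$ tends to a face $F$ and $(p_n|q_n)_o\to\infty$, then $q_n\to F$.
\end{lemma}

\begin{proof}
Suppose not. Since $K(o,q_n)\ge(p_n|q_n)_o$, we may assume that $p_n\to x\in F$ and
$q_n\to y\in\partial\Omega\setminus F$. The functions $\ell_x$ and $\ell_y$ have no common zero
in $\overline\Omega$. So there is $c>0$ such that, for large $n$,
\[
\abs{\ell_{\pi(p_n)}}+\abs{\ell_{\pi(q_n)}}\ge2c\ \text{ on }\Omega,\qquad
\delta(p_n)<c,\qquad\delta(q_n)<c .
\]
Every path in $\Omega$ from $p_n$ to $q_n$ then has a point where $|\ell_{\pi(p_n)}|=c$, and
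there $|\ell_{\pi(q_n)}|\ge c$. Cutting the path at this point and using \eqref{eq:lower} gives
\[
K(p_n,q_n)\ge\log\frac{c}{\delta(p_n)}+\log\frac{c}{\delta(q_n)} .
\]
By \eqref{eq:base}, $(p_n|q_n)_o$ is bounded, a contradiction.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $F,F'$ be faces, possibly equal, with neighborhoods $U,V$ respectively. If
$g_n\in\Aut(\Omega)$, $g_no\to F$ and $g_n^{-1}o\to F'$, then
$g_n(\Omega\setminus V)\subset U$ for large $n$.
\end{lemma}

\begin{proof}
Take any $p_n\in\Omega\setminus V$. By Lemma~\ref{lem:product}, applied to subsequences,
$(g_n^{-1}o|p_n)_o$ is bounded. As $g_n$ is an isometry,
\[
(g_no|g_np_n)_o=K(o,g_no)-(g_n^{-1}o|p_n)_o\longrightarrow\infty .
\]
So $g_np_n\to F$, again by Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
We first find $g_n\in\Aut(\Omega)$ and faces $F_x\ne F_y$ with $g_no\to F_x$ and
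$g_n^{-1}o\to F_y$. By hypothesis and \eqref{eq:lower}, there are automorphisms $a_n,b_n$ and
faces $F\ne F'$ with $a_no\to F$ and $b_no\to F'$. We may assume that $a_n^{-1}o$ and
$b_n^{-1}o$ converge, necessarily to boundary points. One of the sequences $(a_n)$, $(b_n)$
will do, unless $a_n^{-1}o\to F$ and $b_n^{-1}o\to F'$. In that case
Lemma~\ref{lem:contract} gives $a_nb_no\to F$ and $b_n^{-1}a_n^{-1}o\to F'$, so we take
$g_n=a_nb_n$.

The closure of the set $M=\{p\in\Omega:\abs{\ell_x(p)}=\abs{\ell_y(p)}\}$ misses $F_x$ and
$F_y$. Put
\[
U=\Omega\cap\{\abs{\ell_x}<\epsilon\},\qquad V=\Omega\cap\{\abs{\ell_y}<\epsilon\}.
\]
For small $\epsilon$ the sets $U,V,M$ are disjoint, every path in $\Omega$ from $U$ to $V$
meets $M$, and $U\cup V$ misses $\{o\}\cup\{\delta\ge1\}$. By Lemma~\ref{lem:product} we can
also choose $\epsilon$ and $C$ so that
\[
(p|q)_o\le C\quad\text{whenever $p$ and $q$ lie in two different sets among $U,V,M$.}
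\]
By Lemma~\ref{lem:contract}, some $g=g_n$ satisfies $K(o,go)\ge2C+1$ and
$g(\Omega\setminus V)\subset U$. Hence
\[
g^j(\Omega\setminus V)\subset U\quad\text{and}\quad g^{-j}(\Omega\setminus U)\subset V
\qquad(j\ge1).
\]
Let $p_k=g^ko$ for $k\ge1$. Since $(g^{-1}o|p_k)_o\le C$, we have
$K(o,p_{k+1})=K(g^{-1}o,p_k)\ge K(o,p_k)+1$. Thus $\delta(p_k)\to0$.

Let $S_k$ be the normal segment from $p_k$ to $q_k=\pi(p_k)+\nu_{\pi(p_k)}$. For $0<j<k$ the
path $g^{-j}S_k$ joins $p=p_{k-j}\in U$ to $q=g^{-j}q_k\in V$, so it contains a point $u\in M$.
By \eqref{eq:normal}, $(p|q)_u=(p_k|q_k)_{g^ju}\le\log2$. Therefore
\[
K(p_j,S_k)\le K(o,u)=(p|q)_u+(p|u)_o+(q|u)_o-(p|q)_o\le R:=2C+\log2 .
\]
Let $\xi$ be a limit point of $\pi(p_k)$. Letting $k\to\infty$ along a subsequence, we see that
each $p_j$ is within distance $R$ of a point $\xi+t_j\nu_\xi$ with $0<t_j\le1$. By
\eqref{eq:lower}, $t_j\to0$ and $\abs{\log(t_j/t_{j+1})}\le2R+K(o,go)$. So by
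\eqref{eq:normal} every point $\xi+t\nu_\xi$, $0<t\le1$, is at uniformly bounded distance from
some $p_j$. Take $h_t=g^{-j}$ for this $j$.
\end{proof}

\section{Finding a polynomial model}\label{sec:model}

In Sections~\ref{sec:model}--\ref{sec:balanced} we assume that $d\ge2$ and that $\xi$ and
$h_t$ are as in Proposition~\ref{prop:normal}. Choose unitary affine coordinates
$(w,z)\in\Cb\times\Cb^{d-1}$ with $\xi=0$ and $\nu_\xi=e:=(1,0)$. Then $\ell_\xi=w$, and
$f(z)=\rho(0,z)$ is convex, non-negative, and smooth near $0$, with $f(0)=0$. Once the $m_j$
are chosen, we give $w$ and $\bar w$ weight one and put
\[
\Lambda_t(w,z)=\big(tw,\ t^{1/(2m_1)}z_1,\dots,t^{1/(2m_{d-1})}z_{d-1}\big),\qquad t>0 .
\]
We also let $\Lambda_t$ act on $z$ alone.

\begin{proposition}\label{prop:model}
There are positive integers $m_j$ and a polynomial $P\ge0$ with $P\circ\Lambda_t=tP$ such that
$\Omega$ is biholomorphic to $D=\{(w,z):\Real w>P(z)\}$.
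\end{proposition}

\subsection{Line type}

\begin{lemma}\label{lem:type}
For every unit vector $v\in\Cb^{d-1}$, the function $\zeta\mapsto f(\zeta v)$ on $\Cb$ vanishes
to finite order at $0$.
\end{lemma}

\begin{proof}
Suppose this fails for $v$. Let $r(t)$ be the largest $r$ such that
$\{(t,\zeta v):\abs\zeta<r\}\subset\Omega$. For small $t>0$ and small $\zeta$ we have
$\rho(t,\zeta v)\le f(\zeta v)-t/2$. So for each $\epsilon>0$ we have $r(t)\ge t^\epsilon$ when
$t$ is small. It follows that for each $n\ge2$ there is $t_n\in(0,1/n)$ with
\[
r(t_n/n)\ge(1-1/n)\,r(t_n),
\]
since otherwise $r(t)$ would decay like a positive power of $t$ along a geometric sequence.

Choose $v_n\in\Cb v$ of length $r(t_n)$ with $y_n=(t_n,v_n)\in\partial\Omega$, and let
$L_n(w,\zeta)=(t_nw,\zeta v_n)$. The convex set $L_n^{-1}\Omega\subset\Cb^2$ contains
$\{1/n\}\times(1-1/n)\Delta$, and for large $n$ it contains any given compact subset of
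$\Hc\times\{0\}$. The identity
\[
(w,\zeta)=\theta\Big(\frac1n,\frac\zeta\theta\Big)
+(1-\theta)\Big(\frac{w-\theta/n}{1-\theta},0\Big),\qquad\abs\zeta<\theta<1,
\]
shows that for large $n$ it contains any given compact subset of $\Hc\times\Delta$. By Montel's
theorem and Lemma~\ref{lem:max}(1), a subsequence of $h_{t_n}\circ L_n$ converges to a
holomorphic map $\psi:\Hc\times\Delta\to\Omega$.

Let $o'=\psi(1,0)$. For $w\in\Hc$ and $0<s<1$ put $a=K_\Hc(1,w)$ and $b=K_\Delta(0,s)$. We have
$\ell_\xi(L_n(w,0))=t_nw$ and $\ell_{y_n}(L_n(1,s))=(1-s)\,\ell_{y_n}(L_n(1,0))$. In the limit
these give
\[
K(o',\psi(w,0))\ge a,\qquad K(o',\psi(1,s))\ge-\log(1-s)\ge b-\log2 .
\]
Also $K(\psi(w,0),\psi(1,s))\le\max\{a,b\}$, so
\[
2\,\big(\psi(1,s)\,\big|\,\psi(w,0)\big)_{o'}\ge\min\{a,b\}-\log2 .
\]
Choose $s_n\to1$ such that $\psi(1,s_n)$ converges, necessarily to some $y\in\partial\Omega$.
By Lemma~\ref{lem:product}, $\psi(w_n,0)\to F_y$ for every sequence $w_n$ leaving the compact
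subsets of $\Hc$. This contradicts Lemma~\ref{lem:max}(2).
\end{proof}

\subsection{Choosing the weights}

\begin{lemma}\label{lem:weights}
After a unitary change of the coordinates $z$, there are positive integers $m_j$ such that
\[
\rho_t:=t^{-1}\rho\circ\Lambda_t\longrightarrow\rho_0:=P(z)-\Real w\qquad(t\to0)
\]
in $C^1$ on compact sets. Here $P\ge0$ is a convex polynomial with $P\circ\Lambda_t=tP$ which
does not vanish identically on any complex line through $0$.
\end{lemma}

\begin{proof}
Since $f$ is convex and non-negative, the sets
$V_k=\{v:f(\zeta v)=O(\abs\zeta^k)\text{ as }\zeta\to0\}$ form a decreasing sequence of complex
subspaces. By Lemma~\ref{lem:type} they are eventually zero. Choose as coordinate vectors an
orthonormal basis $(e_j)$ such that each $V_k$ is spanned by some of the $e_j$. The order of
vanishing of $f(\zeta e_j)\ge0$ is even; call it $2m_j$. By convexity, near $0$,
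\[
0\le f(z)\le\frac1{d-1}\sum_jf\big((d-1)z_je_j\big)\le C\sum_j\abs{z_j}^{2m_j}.
\]
So $f(\Lambda_tz)=O(t)$ for each $z$, and the Taylor series of $f$ has no terms of weight less
than one. Let $P$ be its part of weight one. Apart from $-\Real w$, every Taylor term of $\rho$
involving $w$ or $\bar w$ has weight greater than one. Taylor's formula now gives the
convergence, and $P$ inherits convexity and non-negativity from $f$.

The set $\{v:P|_{\Cb v}\equiv0\}$ is therefore a complex subspace, and it is invariant under
$\Lambda_2$. If it is non-zero, it contains an eigenvector $v$, that is, a non-zero combination
of vectors $e_j$ with a common value $m_j=m$. The term of degree $2m$ of $f(\zeta v)$ is then
$P(\zeta v)=0$, so $v\in V_{2m+1}$. This is impossible, because $V_{2m+1}$ is spanned by the
$e_j$ with $m_j>m$.
\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
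Let $\Omega_t=\{\rho_t<0\}$ and consider the biholomorphisms
$\Psi_t=h_t\circ\Lambda_t:\Omega_t\to\Omega$. Each compact subset of $D$ lies in $\Omega_t$ for
small $t$, and $\Psi_t(e)$ stays in a compact subset of $\Omega$. By Montel's theorem and
Lemma~\ref{lem:max}(1), $\Psi_t$ converges along a sequence $t\to0$ to a holomorphic map
$\Psi:D\to\Omega$.

The complex linear forms $\partial\rho_0(a)$, $a\in\Cb^d$, have no common kernel. Indeed, taking
$a=0$ shows that a vector in all the kernels has the form $(0,v)$, and then $P$ vanishes on
$\Cb v$. Choose $a_1,\dots,a_d$ for which these forms are independent, and define affine maps
\[
T_t(Z)=\Big(-\rho_t(a_i)-2\,\partial\rho_t(a_i)(Z-a_i)\Big)_{i=1}^d .
\]
They converge to the invertible map $T_0$. By convexity, each component of $T_t$ has real part
at least $-\rho_t$. So $T_t\circ\Psi_t^{-1}$ maps $\Omega$ into $\Hc^d$, and it sends
$\Psi_t(e)$ to $T_t(e)\to T_0(e)\in\Hc^d$. These maps do not increase the Kobayashi distance, so
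they are locally uniformly bounded. Hence, along a subsequence, $\Psi_t^{-1}$ converges to a
holomorphic map $\Phi:\Omega\to\overline D$. In the limit $\Phi\circ\Psi$ is the identity. So
$\Phi(\Omega)\subset D$ by Lemma~\ref{lem:max}(1), and then $\Psi\circ\Phi$ is the identity too.
\end{proof}

\section{Finding a vector field of weight one}\label{sec:field}

Fix a biholomorphism $\Psi:D\to\Omega$, and let $\gL$ be the Lie algebra of complete holomorphic
vector fields on $D$. Each $\Lambda_t$ is an automorphism of $D$, so it acts on $\gL$ by
$\Lambda_t^*Y=\Lambda_t^{-1}\circ Y\circ\Lambda_t$. A polynomial field $Y$ has \emph{weight}
$\mu$ if $\Lambda_t^*Y=t^\mu Y$ for all $t>0$.

\begin{proposition}\label{prop:field}
The algebra $\gL$ contains a polynomial field of weight one which does not vanish at $e$.
\end{proposition}

\begin{lemma}\label{lem:field}
There are $Y\in\gL$ and $C\ge1$ such that
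\begin{equation}\label{eq:size}
s/C\le\norm{(\Lambda_s^*Y)(e)}\le Cs\qquad\text{for all }s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Hc\times\{0\}\subset D\subset\Hc\times\Cb^{d-1}$, we have $K_D(e,te)=\log t$ for
$t\ge1$. By \eqref{eq:base} there is $C_0$ with
\begin{equation}\label{eq:axis}
1/C_0\le t\,\delta(\Psi(te))\le C_0\qquad(t\ge1).
\end{equation}
Choose $t_n\to\infty$ such that $\Psi(t_ne)\to y\in\partial\Omega$. Let
$G_n=\Psi\circ\Lambda_{t_n}:D\to\Omega$, and let $Y_n$ be the pullback under $G_n$ of the
constant field $i\nu_y/t_n$.

For $Z$ in a fixed compact subset of $D$, the distances $K(G_nZ,G_ne)=K_D(Z,e)$ are bounded. By
\eqref{eq:lower} and \eqref{eq:axis}, $G_nZ\to F_y$ uniformly, and $t_n\delta(G_nZ)$ stays
between two positive constants. The normal is constant on $F_y$, so $\nu_{\pi(G_nZ)}\to\nu_y$
uniformly. Hence \eqref{eq:inf} gives, for large $n$,
\begin{equation}\label{eq:Yn}
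1/2\le t_n\,\delta(G_nZ)\,k_D(Z;Y_n(Z))\le2 .
\end{equation}
Thus the $Y_n$ are locally uniformly bounded, and we may assume that they converge to a
holomorphic field $Y$.

Take $Z=se$, so that $G_nZ=\Psi(st_ne)$. By \eqref{eq:axis} and \eqref{eq:Yn}, the number
\[
k_D\big(e;(\Lambda_s^*Y_n)(e)\big)=k_D\big(se;Y_n(se)\big)
\]
lies between $s/(2C_0)$ and $2C_0s$ for large $n$. As $k_D(e;\cdot)$ is comparable to the
Euclidean norm, this proves \eqref{eq:size}.

To see that $Y$ is complete, fix $Z\in D$ and $T>0$, and consider the segments
\[
\gamma_n(\tau)=G_nZ+i\tau\nu_y/t_n,\qquad-T\le\tau\le T .
\]
They accumulate only on $F_y$, where the derivative of $\rho$ in the direction $i\nu_y$
vanishes. So, uniformly in $\tau$,
\[
\delta(\gamma_n(\tau))=\delta(G_nZ)+o(1/t_n)\ge c/t_n
\]
for some $c>0$ and all large $n$. These segments therefore lie in $\Omega$, and by
\eqref{eq:inf} they have Kobayashi length at most $4T/c$. Hence the integral curves
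$G_n^{-1}\circ\gamma_n$ of $Y_n$ through $Z$ stay in a fixed compact subset of $D$. By the
Arzel\`a--Ascoli theorem, a subsequence converges to an integral curve of $Y$ through $Z$
defined on $[-T,T]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
The field $X=i\,\partial/\partial w$ lies in $\gL$, and $\Lambda_2^*X=X/2$. So the endomorphism
$\ad X$ of $\gL$ is conjugate to $\frac12\ad X$. Since $\gL$ is finite dimensional by
Theorem~\ref{thm:cartan}, $\ad X$ is nilpotent. Thus the field $Y$ of Lemma~\ref{lem:field}
satisfies $\partial^NY/\partial w^N=0$ for some $N$. The slice of $D$ over each
$z\in\Cb^{d-1}$ is a half plane, so $Y$ is a polynomial in $w$ whose coefficients are entire in
$z$.

Group the Taylor series of $Y$ at $0$ as $\sum_\mu Y^{(\mu)}$, where $Y^{(\mu)}$ is a polynomial
field of weight $\mu$ and $\mu$ runs through a sequence increasing to infinity. The lowest term
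equals $\lim_{t\to0}t^{-\mu}\Lambda_t^*Y$. It lies in $\gL$, because a finite dimensional space
is closed. Subtracting it and repeating, we find that every $Y^{(\mu)}$ lies in $\gL$. Finally
\[
(\Lambda_s^*Y)(e)=\sum_\mu s^\mu\,Y^{(\mu)}(e),
\]
and letting $s\to0$ in \eqref{eq:size} shows that $Y^{(1)}(e)\ne0$.
\end{proof}

\section{The model is balanced}\label{sec:balanced}

Call $\wt(\alpha)$ the \emph{holomorphic weight} of $z^\alpha\bar z^\beta$, and write
$P=\sum_{0\le\mu\le1}P_\mu$, where $P_\mu$ has holomorphic weight $\mu$. Then $P_{1/2}$ is a
weighted homogeneous balanced polynomial, $P_1$ is holomorphic, and $P_0=\overline{P_1}$. The
substitution $w\mapsto w-2P_1(z)$ fixes $e$, commutes with $\Lambda_t$, and carries $D$ onto
\[
D_p=\{(w,z):\Real w>p(z)\},\qquad\text{where }p=\sum_{0<\mu<1}P_\mu .
\]
In particular Proposition~\ref{prop:field} holds for $D_p$.

\begin{proposition}\label{prop:balanced}
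We have $p=P_{1/2}$.
\end{proposition}

\begin{lemma}\label{lem:positive}
The polynomial $P_{1/2}$ is positive away from $0$. Consequently its level sets are compact, and
$p\ne0$.
\end{lemma}

\begin{proof}
Let $m=m_1\cdots m_{d-1}$, and for $\zeta\in\Cb$ put $\zeta\cdot z=(\zeta^{m/m_j}z_j)_j$. Then
\[
P_\mu(\zeta\cdot z)=\zeta^{2m\mu}\,\bar\zeta^{\,2m(1-\mu)}P_\mu(z).
\]
So $P_{1/2}(z)$ is the mean of $P(\zeta\cdot z)\ge0$ over $\abs\zeta=1$. If this mean is zero,
then by homogeneity $P(\zeta\cdot z)=0$ for all $\zeta\in\Cb$, and $\zeta\mapsto(1,\zeta\cdot z)$
is an entire curve in $D\cong\Omega$. Liouville's theorem gives $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
\emph{Step 1: the tangency equations.} Having weight one, the field on $D_p$ given by
Proposition~\ref{prop:field} has the form
\[
i\Big(\big(cw^2+a(z)w+b(z)\big)\frac{\partial}{\partial w}+wA+B\Big).
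\]
Here $a,b$ are holomorphic polynomials of weights $1,2$, and $A,B$ are holomorphic polynomial
fields on $\Cb^{d-1}$ of weights $0,1$. All four vanish at $z=0$. The field does not vanish at
$e$, so $c\neq0$. We view $A$, $B$ and their conjugates as derivations of $\Cb[z,\bar z]$. The
derivations $A,\bar A,\bar B$ preserve holomorphic weight, while $B$ raises it by one. Moreover
$B$ commutes with $\bar A$ and $\bar B$.

Since the field is complete on $D_p$, no integral curve crosses $\partial D_p$. So the field is
tangent to $\partial D_p=\{w+\bar w=2p\}$, which means that
\[
i\Imag(cw^2+aw+b)=w\,Ap-\bar w\,\bar Ap+Bp-\bar Bp\qquad\text{when }w=p+i\tau,\ \tau\in\Rb .
\]
This is an identity of polynomials in $\tau,z,\bar z$, so we may set $\bar z=0$ in it. Then $p$,
$Ap$ and $Bp$ vanish, because every monomial of $p$ involves $\bar z$. So do $\bar a$, $\bar b$
and the coefficients of $\bar A$ and $\bar B$. What remains is
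$(\bar c-c)\tau^2+i\tau a+b=0$. Thus $a=b=0$ and $c$ is real, and we scale the field so that
$c=1$. The left side of the identity is now $2i\tau p$. Comparing powers of $\tau$ gives
$Ap+\bar Ap=2p$ and
\begin{equation}\label{eq:key}
(B-\bar B)p=pQ,\qquad\text{where }Q=\bar Ap-Ap=2(\bar Ap-p).
\end{equation}

\emph{Step 2: $Q=0$.} Let $\Nc$ be the set of polynomials killed by some power of $B$. It is an
algebra by the Leibniz rule, and it is stable under $\bar A$. For $0<\mu<1$, the part of
\eqref{eq:key} of holomorphic weight $1+\mu$ reads
\[
BP_\mu=2\sum_{\substack{\kappa+\lambda=1+\mu\\ 0<\kappa,\lambda<1}}
P_\kappa\,(\bar AP_\lambda-P_\lambda).
\]
In each term $\kappa,\lambda>\mu$. So $P_\mu\in\Nc$ by descending induction on $\mu$, and hence
$p,Q\in\Nc$. Since $\bar p=p$ and $\bar Q=-Q$, both are also killed by a power of $\bar B$. As
$B$ and $\bar B$ commute, both are killed by a power of the derivation $L=B-\bar B$.

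Suppose $Q\ne0$, and let $j,k\ge0$ be maximal with $L^jp\ne0$ and $L^kQ\ne0$. By \eqref{eq:key}
and the Leibniz rule,
\[
0=L^{j+k+1}p=L^{j+k}(pQ)=\binom{j+k}{j}(L^jp)(L^kQ)\ne0 .
\]
This contradiction shows that $Q=0$. Thus $Ap=p$, and so $AP_\mu=P_\mu$ for $0<\mu<1$.

\emph{Step 3: $A$ is the Euler field.} The field $E=\sum_j(z_j/m_j)\,\partial/\partial z_j$
satisfies $EP_\mu=2\mu P_\mu$. Hence $(A-E)P_{1/2}=0$, and the real function $P_{1/2}$ is
constant along the complex integral curves of $A-E$. By Lemma~\ref{lem:positive} each such curve
stays in a compact set. It therefore extends to all complex times, and it is constant by
Liouville's theorem. So $A=E$. Now $P_\mu=2\mu P_\mu$ for $0<\mu<1$, which means that
$p=P_{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The Cayley transform
\[
(w,z)\longmapsto(w',z'),\qquad w'=\frac{1-w}{1+w},\qquad
z_j'=\Big(\frac2{1+w}\Big)^{1/m_j}z_j,
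\]
is a biholomorphism from $\Hc\times\Cb^{d-1}$ onto $\Delta\times\Cb^{d-1}$. If $p$ is a weighted
homogeneous balanced polynomial for the integers $m_j$, then
\[
1-\abs{w'}^2-p(z')=\frac{4\,(\Real w-p(z))}{\abs{1+w}^2}.
\]
So when $p\ge0$, the transform identifies $D_p=\{\Real w>p(z)\}$ with $\Ec_p$.

Assume (1). If $d=1$, then (2) holds by the Riemann mapping theorem. If $d\ge2$, then
Propositions~\ref{prop:normal}, \ref{prop:model} and~\ref{prop:balanced} show that
$\Omega\cong D_p$ for a weighted homogeneous balanced polynomial $p$, and $p\ge0$ by
Lemma~\ref{lem:positive}. Hence $\Omega\cong\Ec_p$.

Conversely, assume that $\Omega\cong\Ec_p$. If $p(z)<0$ for some $z$, then, in the notation of
Lemma~\ref{lem:positive}, $\zeta\mapsto(0,\zeta\cdot z)$ is a non-constant entire curve in
$\Ec_p$. This contradicts Liouville's theorem, so $p\ge0$ and $\Omega\cong D_p$. The dilations
$\Lambda_t$ and the imaginary translations in $w$ generate a group of automorphisms of $D_p$
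which is transitive on the closed subset $\Hc\times\{0\}$. We thus obtain a proper holomorphic
map $\Hc\to\Omega$ with image in a single orbit. Its cluster values in $\partial\Omega$ belong
to $\Lc(\Omega)$, and by Lemma~\ref{lem:max}(2) they do not all lie in one face. This proves (1).
\qed

\end{document}
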